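\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\wvg}{\mathcal{G}_{\mathsf{wvg}}(n)}
\newcommand{\cwvg}{\mathcal{G}_{\mathsf{cwvg}}(n)}
\newcommand{\mwc}{\preceq_{\mathsf{MWC}}}

\title{Enumerating and Designing Weighted Voting Games\\
by Gaussian Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of listing all weighted voting games on $n$ players,
in order to find one whose power distribution is nearest to a given target.
De Keijzer, Klos and Zhang proved that the canonical games can be listed in
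time $O^*(2^{n^2+2n})$, and in time polynomial in the size of the output.
Their proof combines a graded partial order, a synthesis algorithm, linear
programming, and bounds from threshold logic.

We give a proof of about one page that needs none of these. By a classical
argument, each game is represented by the unique solution of $n+1$ linear
equations taken from one fixed list of at most $2^{n+2}$. We show that it is
fast enough to try all of these systems. This takes time
$2^{n^2-n\log n+O(n)}$, which is output-polynomial. Separately, we give a short
proof that the partial order of De Keijzer, Klos and Zhang is graded.
\end{abstract}

\section{Introduction}

Councils, parliaments and shareholder meetings often decide by weighted voting:
a proposal passes when the weights of its supporters add up to at least a
quota. The influence of a voter, as measured by a \emph{power index}, can be
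far from proportional to that voter's weight. Anyone who designs such a rule
therefore faces an inverse problem, namely to choose the weights and the quota
so that the resulting power comes closest to a desired distribution.

One can solve this problem exactly by inspecting every game. The obstacle is
that a game has infinitely many weighted representations, so it is not evident
how to run through the games efficiently. The main result of De Keijzer, Klos
and Zhang~\cite{dkz} (see also the journal version~\cite{dkzjair}) overcomes
it: the canonical weighted voting games can be listed without repetition in
time $O^*(2^{n^2+2n})$ and in output-polynomial time, and this yields an exact
anytime design algorithm. The purpose of this paper is to prove that result
more simply.

Our starting point is an approach that is considered and rejected
in~\cite{dkz}. Every game has integer weights of size $2^{O(n\log n)}$, but
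trying all weight vectors of that size takes time $2^{\Theta(n^2\log n)}$,
which is not output-polynomial. Now, the bound on the weights holds because the
weights solve a linear system with entries in $\{-1,0,1\}$. Such a system is
described by about $n^2$ bits, although its solution may need on the order of
$n^2\log n$. So we search through the systems instead of the weights.

\subsection{Contributions}

\begin{itemize}
\item We prove the enumeration theorem of~\cite{dkz} (Theorem~\ref{thm:main})
and its consequence for voting game design (Corollary~\ref{cor:design}). The
algorithm is a single loop. The only outside fact used is that Gaussian
elimination takes polynomial time. The proof applies both to the canonical
games and to all weighted voting games.
\item The structural theorem on which the algorithm of~\cite{dkz} is built is
no longer needed for enumeration. As it is interesting in itself, we prove it
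as well (Theorem~\ref{thm:poset}), by a shortened form of the original idea.
\end{itemize}

\subsection{Related work}

The algorithm of~\cite{dkz} builds games by adding one minimal winning
coalition at a time. Its analysis has to show that every game is reached, and
which coalitions may be added. Weightedness and duplicates are tested with the
Hop-Skip-and-Jump algorithm of Peled and Simeone~\cite{ps} and a
polynomial-time linear programming algorithm. The two runtime bounds then
follow from published upper and lower bounds on the number of threshold
functions.

Kurz~\cite{kurz} describes an orderly generation of games that is pruned by
linear programs. Recently, Gowda~\cite{gowda} counted the canonical games on
ten players by combining pairs of games on nine players, with linear
programming deciding the pairs that cheaper tests leave open. Both works aim
at actual computation for small $n$.

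Threshold functions correspond to the cells of a hyperplane arrangement, so
general methods for listing cells apply too. These include the reverse search
of Avis and Fukuda~\cite{af}, the breadth-first search described by Karnin et
al.~\cite{karnin}, and the incremental method of Rada and
\v{C}ern\'y~\cite{rc}. The last gives the simplest earlier route to the theorem
that we know of: declare the coalitions winning or losing one by one, and
backtrack when a linear program becomes infeasible. It still rests on an
efficient linear programming algorithm, and on an upper bound for the number of
cells. Our proof uses neither. All it keeps of linear programming is the
existence of a vertex, which we prove in a few lines.

That vertex argument (Lemma~\ref{lem:vertex}) is not ours. Muroga, Toda and
Takasu~\cite{mtt} used it to bound the size of weights, and the formulation
with a maximum number of tight inequalities appears, for example, in
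Diakonikolas and Servedio~\cite{ds}. Closest to our algorithm are those of
Lauer~\cite{lauer}, Hu and Chen~\cite{hc}, and He and Little~\cite{hl}, which
search the linear classifications of a point set in $\mathbb{R}^d$ by trying
the hyperplanes through $d$ of its points. Those results assume general
position, which fails for the vertices of the cube. The customary unit gap
between winning and losing coalitions makes that assumption unnecessary.
Finally, lower bounds of the form $2^{cn^2}$ on the number of threshold
functions date from the 1960s~\cite{muroga}, and Lemma~\ref{lem:count} is a
weak and easy bound of this kind. What we contribute is the observation that
these elementary ingredients already give the whole theorem.

\subsection{Outline}

Sections~\ref{sec:prelim} and~\ref{sec:problem} fix the notation and the
problems. Section~\ref{sec:solving} proves the main theorem.
Section~\ref{sec:poset} treats the partial order, and
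Section~\ref{sec:conclusions} concludes.

\section{Preliminaries}\label{sec:prelim}

The set of \emph{players} is $N=\{1,\ldots,n\}$, and its subsets are
\emph{coalitions}. Logarithms have base $2$, and $O^*$ hides factors polynomial
in $n$. Time is measured on a random access machine with logarithmic cost.

\begin{definition}[Weighted voting game]
For a \emph{quota} $q\geq 0$ and \emph{weights} $w_1,\ldots,w_n\geq 0$, write
$w(S)=\sum_{i\in S}w_i$. Define $v:2^N\to\{0,1\}$ by $v(S)=1$ ($S$ is
\emph{winning}) if $w(S)\geq q$, and $v(S)=0$ ($S$ is \emph{losing}) otherwise.
Then $G=(N,v)$ is a \emph{weighted voting game}, and
$[q;w]=[q;w_1,\ldots,w_n]$ is a \emph{representation} of it. The set of these
games is $\wvg$. As in~\cite{dkz}, it includes the two constant games.
\end{definition}

\begin{definition}[Canonical game]
Write $i\succeq j$ if $v(S\cup\{i\})\geq v(S\cup\{j\})$ for every
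$S\subseteq N\setminus\{i,j\}$. A weighted voting game is \emph{canonical} if
$1\succeq 2\succeq\cdots\succeq n$. The set of canonical games is $\cwvg$.
\end{definition}

The two classes are related by a standard fact.

\begin{proposition}\label{prop:sort}
Sorting the weights in a representation of $G$ into non-increasing order gives
a representation of a canonical game. If $G$ is canonical, this game is $G$.
\end{proposition}
\begin{proof}
The first claim holds because $w_i\geq w_j$ implies $i\succeq j$. If $G$ is
canonical and $w_i<w_{i+1}$, then both $i\succeq i+1$ and $i+1\succeq i$, so
exchanging these two weights does not change the game. Such exchanges sort the
weights.
\end{proof}

\section{The problem statement}\label{sec:problem}

From here on, $\G$ stands for either $\cwvg$ or $\wvg$.

\begin{definition}[Enumeration, voting game design]
An algorithm \emph{enumerates} $\G$ if, given $n$, its output consists of
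exactly one representation of each game in $\G$. It is
\emph{output-polynomial} if its runtime is bounded by a polynomial in the
length of its output. The \emph{voting game design problem} for an error
function $f$ on $\G$ asks for a representation of a game that minimizes $f$.
\end{definition}

In the \emph{power index} voting game design problem, $f(G)$ is the Euclidean
distance between a given rational vector and a power index of $G$. An example
is the normalized Banzhaf index. Its $i$th coordinate is proportional to the
number of losing coalitions that become winning when $i$ joins, and its
coordinates sum to $1$. (It is undefined for the two constant games, which are
then skipped.)

\section{Solving the voting game design problem}\label{sec:solving}

We show that there are at least $2^{\Omega(n^2)}$ games, and that all of them
occur among $2^{O(n^2)}$ explicit candidates.

\subsection{The number of weighted voting games}

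\begin{lemma}\label{lem:count}
$|\wvg|\geq|\cwvg|\geq 2^{\lfloor n^2/4\rfloor}/n!$.
\end{lemma}
\begin{proof}
Let $k=\lfloor n/2\rfloor$ and consider the games
\[
[\,2^k;\ 1,2,4,\ldots,2^{k-1},\ a_1,\ldots,a_{n-k}\,],
\qquad a_j\in\{0,\ldots,2^k-1\}.
\]
The subsets of $\{1,\ldots,k\}$ take each of the weights $0,\ldots,2^k-1$ once.
Hence exactly $a_j$ of them win together with player $k+j$, so the game
determines every $a_j$. This gives $2^{k(n-k)}=2^{\lfloor n^2/4\rfloor}$
distinct games. By Proposition~\ref{prop:sort}, each arises from a canonical
game by one of the $n!$ permutations of the players.
\end{proof}

\subsection{A finite set of representations}

Let $E_n$ be the following set of linear equations in $q,w_1,\ldots,w_n$:
\[
q=0,\qquad w_i=0\quad(i\in N),\qquad
w(S)=q,\quad w(S)=q-1\quad(S\subseteq N).
\]
It depends only on $n$, and $|E_n|\leq 2^{n+1}+n+1\leq 2^{n+2}$.

\begin{lemma}[cf.~\cite{mtt}]\label{lem:vertex}
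Every $G\in\wvg$ has a representation that is the unique solution of some
$n+1$ equations from $E_n$.
\end{lemma}
\begin{proof}
Let $P\subseteq\mathbb{R}^{n+1}$ be the set of all $(q,w)$ with $q\geq0$,
$w_i\geq 0$ for all $i$, and
\[
w(S)\geq q\quad(S\text{ winning in }G),\qquad
w(S)\leq q-1\quad(S\text{ losing in }G).
\]
Every point of $P$ represents $G$. Moreover, $P$ is nonempty, since it contains
all sufficiently large multiples of any representation of $G$. Choose $x\in P$
at which as many of the defining inequalities as possible are tight. The
corresponding equations belong to $E_n$.

Suppose that these equations have a second solution. Then they hold along a
whole line through $x$. The nonnegative orthant contains no line, so in one of
the two directions this line has a last point in $P$. At that point a further
inequality is tight, contrary to the choice of $x$. Thus the equations have
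rank $n+1$, and some $n+1$ of them determine $x$.
\end{proof}

For instance, $[3;2,1,1]$ is the unique solution of $w_1+w_2=q$, $w_1+w_3=q$,
$w_1=q-1$ and $w_2+w_3=q-1$.

\subsection{The algorithm}

Algorithm~\ref{alg:enum} tries every system allowed by Lemma~\ref{lem:vertex}.
It never has to test whether a game is weighted, since it obtains each game
from its weights.

\begin{algorithm}[ht]
\caption{Enumeration of $\G$.}\label{alg:enum}
\begin{algorithmic}[1]
\STATE $D:=\emptyset$
\FORALL{$B\subseteq E_n$ with $|B|=n+1$}
\IF{$B$ has a unique solution $(q,w)$, and this solution is nonnegative}
\STATE If $\G=\cwvg$, sort $w$ into non-increasing order.
\STATE Compute the $2^n$-bit table $v$ of the game $[q;w]$.
\STATE If $v\notin D$, \textbf{output} $[q;w]$ and insert $v$ into $D$.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:enum} enumerates $\G$ in time $2^{n^2-n\log n+O(n)}$, and
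hence in time $O(2^{n^2})$. It is output-polynomial.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:sort} and Lemma~\ref{lem:vertex}, the games computed
in line~5 are precisely those of $\G$. Line~6 outputs each of them once.

Since $(n+1)!\geq(n/e)^n$, the number of iterations is
\[
\binom{|E_n|}{n+1}\leq\frac{2^{(n+2)(n+1)}}{(n+1)!}
\leq 2^{n^2-n\log n+O(n)}.
\]
Each system has entries in $\{-1,0,1\}$. Gaussian elimination therefore
executes line~3 exactly, in a number of bit operations polynomial in
$n$~\cite{edmonds}; in particular, $(q,w)$ has polynomial length. With $D$
stored as a binary trie, lines 4--6 take time $O^*(2^n)$. This factor is
absorbed by the term $O(n)$ in the exponent, which proves the time bound.

By Lemma~\ref{lem:count}, $|\G|\geq 2^{n^2/5}$ for large $n$. The runtime is
therefore $O(|\G|^5)$.
\end{proof}

\begin{corollary}\label{cor:design}
Suppose that the values of $f$ can be computed and compared in time $h(n)$.
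Then the voting game design problem has an exact anytime algorithm with runtime
$2^{n^2-n\log n+O(n)}+O(|\G|\,h(n))$. This is $O(2^{n^2})$ when
$h(n)=2^{O(n)}$.
\end{corollary}
\begin{proof}
Evaluate $f$ on each game as it is output, and keep the best game seen so far.
Its error never increases, and it is optimal on termination. For the last
claim, note that $|\G|$ is at most the number of iterations.
\end{proof}

The Banzhaf and Shapley--Shubik indices can be read off the table $v$ in time
$O^*(2^n)$, and squared distances can be compared in rational arithmetic. For
both indices, the power index voting game design problem is thus solved in time
$O(2^{n^2})$ times a polynomial in the length of the target.

\begin{remark}
The exponent $5$ comes only from the crudeness of Lemma~\ref{lem:count}.
In~\cite{dkz}, the exponent $2$ is derived from Zuev's theorem~\cite{zuev} that
there are $2^{n^2(1-o(1))}$ threshold functions on $\{0,1\}^n$, where the
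weights and the threshold may have any sign. Complementing the variables of
negative weight, and then replacing a negative threshold by $0$, turns such a
function into a weighted voting game. So Zuev's theorem gives
$|\G|\geq 2^{n^2(1-o(1))}/(2^n n!)$, and Algorithm~\ref{alg:enum} in fact runs
in time $|\G|^{1+o(1)}$.
\end{remark}

\begin{remark}
The large set $D$ can be avoided. For design with $h(n)=2^{O(n)}$, repetitions
are harmless and $D$ can be dropped within the same time bound. For
enumeration, one can instead solve all earlier systems again and compare the
games coalition by coalition. This takes space polynomial in $n$ and time
$O(2^{2n^2})$, which is still output-polynomial.
\end{remark}

\section{The partial order on canonical games}\label{sec:poset}

A winning coalition $S$ is \emph{minimal} if $S\setminus\{i\}$ loses for every
$i\in S$. Let $W_{\min}(G)$ be the set of minimal winning coalitions of $G$.
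This set determines $G$.

\begin{definition}[$\mwc$, from~\cite{dkz}]
For $G,G'\in\cwvg$, write $G\mwc G'$ if one can pass from $G$ to $G'$ inside
$\cwvg$ in zero or more steps, each of which adds one coalition to $W_{\min}$
and removes none.
\end{definition}

We take two ideas from the proof in~\cite{dkz}: breaking the ties between
coalitions, and lowering the weight of the last relevant player. Here the ties
are broken once, by a formula, and the weights are then simply counted down to
zero.

\begin{theorem}[\cite{dkz}]\label{thm:poset}
The relation $\mwc$ is a partial order on $\cwvg$, graded by
$G\mapsto|W_{\min}(G)|$. The game $G_0$ without winning coalitions is its least
element and has rank $0$.
\end{theorem}
\begin{proof}
Every step raises $|W_{\min}|$ by one, so $\mwc$ is a partial order whose
covers are the single steps. It remains to show that $G_0\mwc G$ for all
$G\in\cwvg$. If $\emptyset$ wins in $G$, then $W_{\min}(G)=\{\emptyset\}$ and
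one step suffices.

Otherwise, take the rational representation of Lemma~\ref{lem:vertex}, clear
denominators and sort, to get integers $q>0$ and $w_1\geq\cdots\geq w_n\geq0$.
Replace $q$ by $2^nq$ and each $w_i$ by $2^nw_i+2^{n-i}$. The added terms sum
to less than $2^n$, so the game is unchanged. The weights are still sorted, and
distinct coalitions now have distinct weights, as they differ modulo $2^n$.

Repeatedly subtract $1$ from the last positive weight. The weights stay sorted,
so this leads through canonical games from $G$ to $G_0$. We claim that a
subtraction, say from $w_m$, adds nothing to $W_{\min}$ and removes at most one
coalition. Both before and after it, the players beyond $m$ have weight $0$.
So $W_{\min}$ consists of the nonempty $S\subseteq\{1,\ldots,m\}$ with
\[
w(S\setminus\{\max S\})<q\leq w(S).
\]
The left side does not involve $w_m$ and the right side does not increase, so
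no coalition is added. A coalition $S$ is removed only if $m\in S$ and
$w(S\setminus\{m\})=q-w_m$ before the subtraction. At most one $S$ satisfies
this, because $w_1,\ldots,w_{m-1}$ have not yet been lowered and so have
distinct subset sums. This proves the claim. Reading the sequence of games
backwards and omitting repetitions gives $G_0\mwc G$.
\end{proof}

\section{Conclusions \& future work}\label{sec:conclusions}

Weighted voting games can be enumerated in output-polynomial time, and designed
optimally, by solving all square subsystems of one fixed list of linear
equations.

The gain lies in the proof, and we make no claim of practical speed. Our bound
on the total time is smaller than the one stated in~\cite{dkz}, but this does
not show that our algorithm is the faster one. The methods based on linear
programming spend time $2^{O(n)}$ per game, whereas for
Algorithm~\ref{alg:enum} we have shown only $2^{o(n^2)}$ per game on average.
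It would be interesting to know whether time polynomial in $n$ per game is
possible.

\end{document}
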